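# The largest possible effect of grand unification scale physics on the gluino contribution to Γ(b → sγ)

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Dutta and Keith showed, for sample parameters of minimal supersymmetric SU(5), that running between the Planck and unification scales enhances the gluino contribution to $b\to s\gamma$. We determine how large this contribution can be in any unified theory whose soft masses are SU(5) invariant, not tachyonic, and aligned with the top coupling in the left-handed sector. With one loop running and moderate $\tan\beta$, its $\tan\beta$-enhanced part changes the rate by at most $0.26\%\,\tan\beta\,(2\,{\rm TeV}/M_3)^2$, whatever the values of $\mu$ and the squark masses. The bound is optimal: we construct an SU(5) model with universal soft terms at the Planck scale that approaches it arbitrarily closely. The maximum is at least 2.8 times anything that minimal SU(5) can give. In the same model the ratio of the gluino to the chargino amplitude is unbounded, with no need for a light gluino or for cancellations among chargino diagrams.

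---

The decay $b\to s\gamma$ is a loop process whose rate is both measured and predicted to about five percent. In the minimal supersymmetric standard model (MSSM) it therefore tests the flavor structure of the soft supersymmetry breaking terms. The gluino loop contributes only to the extent that these terms distinguish the generations. If supergravity supplies a universal scalar mass $m_0$, trilinear parameter $A_0$ and gaugino mass at the Planck scale $M_P$, the distinction is produced by Yukawa couplings. These include the couplings that act between $M_P$ and the unification scale $M_G$ [1,2].

Dutta and Keith [3] calculated this effect in minimal SU(5) for $A_0=0$, $\tan\beta=1.5$ and $\lambda_t(M_G)=1.4$. For a light gluino they found an amplitude about three times that obtained with universality at $M_G$, and sometimes larger than the chargino amplitude. SO(10) was treated in refs. [4,5]. Later work examined non-degenerate boundary conditions [6,7], minimal flavor violation [8,9] and hierarchical squarks [10], and computed the QCD corrections [11,12]. In particular, ref. [8] observed that the gluino amplitude does not decouple as $\mu$ grows. These studies evaluate the amplitude for chosen models or spectra. We know of no result that says how large it can be when the superheavy sector is unknown.

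We will answer this question. Unification and electroweak symmetry breaking bound $\mu$ by the mass of a squark in the loop, and this leaves a ceiling that depends only on the gluino mass and $\tan\beta$, Eqs. (12) and (13). We then show that minimal SU(5) stays well below the ceiling, construct a model that reaches it, and compare the gluino with the charginos in that model.

Our approximations are those of ref. [3]. We use one loop renormalization group equations (RGEs) and tree level matching and minimization, and keep only $\lambda_t$ among the MSSM Yukawa couplings in the running. We also work to leading order in the ratio of weak scale to superpartner masses. All statements of optimality refer to this framework.

The dipole coefficients are defined by

$$
{\cal L}_{\rm eff}=\frac{4G_F}{\sqrt2}\,V\,\frac{m_b}{16\pi^2}\left[eC_7\,\bar s\sigma^{\mu\nu}P_Rb\,F_{\mu\nu}+g_sC_8\,\bar s\sigma^{\mu\nu}T^aP_Rb\,G^a_{\mu\nu}\right],\qquad V=V_{ts}^*V_{tb}. \tag{1}
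$$

For small new contributions at 160 GeV, ref. [13] gives $10^4B=3.40-8.25\,\Delta C_7-2.10\,\Delta C_8$. Leading order running from 2 TeV gives $\Delta C_8=\eta^{14/21}C_8$ and $\Delta C_7=\eta^{16/21}C_7+\frac83(\eta^{14/21}-\eta^{16/21})C_8$, with $\eta=0.0833/0.109$. As usual we omit the small mixing from gluino induced four-quark operators [11]. Hence

$$
\delta B/B=-1.98\,{\rm Re}\,(C_7+0.33\,C_8),
$$

and we study $C\equiv C_7+C_8/3$. Neutralino loops have $C_7=-C_8/3$, so they do not contribute to $C$.

Let ${\cal M}^2$ be the down squark mass matrix in the quark mass basis, and let $\kappa=\pi\alpha_s/(\sqrt2G_F)$. The gluino coefficients are [11,14]

$$
\begin{aligned}
C_7^{\tilde g}&=\frac{8\kappa}{9V}\Big[\frac{M_3}{m_b}\langle s_L|f_4|b_R\rangle-\langle s_L|f_2|b_L\rangle\Big],\\
C_8^{\tilde g}&=\frac{\kappa}{V}\Big[\frac{M_3}{m_b}\langle s_L|\tfrac13f_4+3f_3|b_R\rangle-\langle s_L|\tfrac13f_2+3f_1|b_L\rangle\Big],
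\end{aligned}\tag{2}
$$

where the standard loop functions are written as

$$
f_i=\int_0^1\frac{p_i(\xi)\,d\xi}{\xi{\cal M}^2+(1-\xi)M_3^2},\qquad
(p_1,p_2,p_3,p_4)=\Big(\tfrac12\xi(1-\xi)^2,\ \tfrac12\xi^2(1-\xi),\ (1-\xi)^2,\ \xi(1-\xi)\Big).
$$

The chirality flipping term printed in ref. [3] is half of this one, apart from a running factor. We use Eq. (2) for every model, including theirs.

From now on masses are in units of $M_3$, taken real and positive. Only $f_3+f_4$ and $f_1+f_2$ appear in $C$. The substitution $\xi=1/(1+z)$ gives

$$
f_3+f_4=\int_0^\infty\frac{w\,dz}{{\cal M}^2+z},\qquad
f_1+f_2=\frac12\int_0^\infty\frac{w\,dz}{(1+z)({\cal M}^2+z)},\qquad
w=\frac{z}{(1+z)^2}. \tag{3}
$$

We will need the two decreasing functions

$$
F(y)=\int_0^\infty\frac{w\,dz}{y+z}=\frac{y\ln y-y+1}{(y-1)^2},\qquad
J(y,r)=\int_0^\infty\frac{w\,dz}{(y+z)(r+z)}=\frac{F(r)-F(y)}{y-r}. \tag{4}
$$

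Now we specify the class of theories. Let $P_{ij}=V_{ti}^*V_{tj}$ project on the doublet that contains the top quark. At the superpartner scale, denote the squared soft masses of that doublet, of the other two doublets and of the right-handed stop by $y$, $y_1$ and $y_U$. We assume the following.

- (a) The theory below $M_G$ is the MSSM. At $M_G$ the gaugino masses have a common value $M_{1/2}$ and the scalar masses are SU(5) invariant.
- (b) At $M_G$ the mass matrix of the tens is $x_1(1-P)+x_3P$, and at low energy $y\le y_1$. The down trilinear matrix is $[A_d(1-P)+A_bP]\lambda_D$. The mass matrix $m_5^2$ of the $\bar{\bf 5}$ matter fields may have any flavor structure.
- (c) At $M_G$, $x_3\ge0$, $m_5^2\ge0$ and $0\le m_H^2\le m_{\bar H}^2$. At low energy $y_U\ge0$.
- (d) The electroweak symmetry is broken, with $\tan\beta>1$.

This is the pattern of ref. [3] with the numerical values left free. Phases are arbitrary, and nothing else is assumed about physics above $M_G$.

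We neglect $m_s$ and $m_d$. The left-right block of ${\cal M}^2$ is then $m_b[A_d(1-P)+A_bP-\mu\tan\beta]\,|b\rangle\langle b|$. To first order in this block, the left-right part of $({\cal M}^2+z)^{-1}$ is $-(m_Q^2+z)^{-1}{\cal M}^2_{LR}(m_D^2+z)^{-1}$. Since $P_{sb}=V$, Eqs. (2) and (3) give

$$
C^{\tilde g}=\frac{\kappa}{M_3^2}\left[\mu\tan\beta\;I+N\right], \tag{5}
$$

$$
I=\int_0^\infty wR\Big[\frac1{y+z}-\frac1{y_1+z}\Big]dz,\qquad R(z)=\big[(m_D^2+z)^{-1}\big]_{bb}, \tag{6}
$$

$$
N=-\int_0^\infty wR\Big[\frac{A_b}{y+z}-\frac{A_d}{y_1+z}\Big]dz-\frac12\int_0^\infty\frac{w}{1+z}\Big[\frac1{y+z}-\frac1{y_1+z}\Big]dz. \tag{7}
$$

No expansion in the splitting $y_1-y$ has been made.

Next we relate these masses to one another. The one loop RGEs [15] integrate to

$$
\begin{aligned}
y_1&=x_1+g_Q-\tfrac16\sigma S, & y&=x_3+g_Q-\Delta-\tfrac16\sigma S,\\
y_U&=x_3+g_U-2\Delta+\tfrac23\sigma S,\quad & m_{H_u}^2&=m_H^2+g_H-3\Delta-\tfrac12\sigma S,\\
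m_D^2&=m_5^2+g_D-\tfrac13\sigma S.
\end{aligned}\tag{8}
$$

Here $\Delta=\frac1{8\pi^2}\int\lambda_t^2(\Sigma_t+|A_t|^2)\,d\ln Q$, where $\Sigma_t$ is the sum of the three squared masses at the top vertex. The hypercharge term has $S=m_H^2-m_{\bar H}^2\le0$ and $\sigma=(1-\alpha_1/\alpha_G)/11>0$. The gaugino terms are $g_f=\sum_i(2C_i(f)/b_i)(M_{1/2}^2-M_i^2)$, where $C_i(f)$ are the Casimirs and $b_i=(33/5,1,-3)$.

We take $\alpha_G^{-1}=26$ and $\alpha_i^{-1}=(56.8,\,30.67,\,12)$ at 2 TeV. Then $M_i=12\alpha_i$, $M_{1/2}=12/26$, and

$$
g_Q=0.790,\qquad g_U=0.713,\qquad g_D=0.703,\qquad g_H=0.098 .
$$

Eliminating $\Delta$, as in the construction of renormalization group invariants [16], gives two identities:

$$
-m_{H_u}^2=3(y-y_U-h)-m_H^2+3\sigma S,\qquad 2y=y_U+x_3+2g_Q-g_U-\sigma S, \tag{9}
$$

with $h=g_Q-g_U+g_H/3$. Define $\bar\mu^2=\max(0,-m_{H_u}^2)$. By assumption (c),

$$
\bar\mu^2\le3(y-h),\qquad y\ge y_0\equiv g_Q-\tfrac12g_U,\qquad m_D^2\ge r_0\equiv g_D . \tag{10}
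$$

We round these constants to $h=0.11$, $y_0=0.43$ and $r_0=0.70$. The minimization condition is $|\mu|^2=-m_{H_u}^2+m_A^2\cos^2\beta+\frac12M_Z^2\cos2\beta$, so

$$
|\mu|\tan\beta\le\bar\mu\tan\beta+m_A . \tag{11}
$$

The bound now follows. The matrix inequality in Eq. (10) implies $0\le R\le1/(r_0+z)$, and hence $0\le I\le J(y,r_0)$. A large $\bar\mu$ requires a large $y$, which suppresses $I$. Thus the coefficient of $\tan\beta$ obeys

$$
\boxed{\;\bar\mu I\le\Phi(r_0),\qquad \Phi(r)\equiv\max_{y>h}\sqrt{3(y-h)}\;J(y,r)\;} \tag{12}
$$

The other terms in Eq. (5) are controlled by $J(y_0,r_0)<0.29$, $J(y_1,r_0)<F(r_0)/y_1<0.56/y_1$ and $\frac12\int w\,dz/[(1+z)(y_0+z)]<0.13$. Restoring units, the whole amplitude satisfies

$$
|C^{\tilde g}|\le\frac{\kappa}{M_3^2}\left[\Phi(r_0)\tan\beta+0.29\,\frac{m_A+|A_b|}{M_3}+0.56\,\frac{|A_d|M_3}{m_{\tilde Q_1}^2}+0.13\right]. \tag{13}
$$

The maximum in Eq. (12) can be located by hand. Put $y-h=e^u$ and $z+h=e^v$. The function to be maximized becomes

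$$
\int_{\ln h}^\infty\frac{\sqrt3\,e^{v/2}\,(e^v-h)\;dv}{2\cosh\frac{u-v}2\;(e^v+1-h)^2\,(e^v+r-h)} .
$$

For $r>h$ the logarithm of the integrand is jointly concave in $(u,v)$. The logarithm of the integral is then concave in $u$, by Prékopa's theorem [17]. Equation (4) gives these values of $\sqrt{3(y-h)}\,J(y,r)$:

| | $y=0.75$ | $y=1$ | $y=1.25$ | $y=1.5$ |
|---|---|---|---|---|
| $r=0.70$ | | 0.32242 | 0.32388 | 0.32266 |
| $r=0.30$ | 0.44227 | 0.44689 | 0.44496 | |

A concave function lies below the extensions of its chords. Applying this to the logarithms of the entries, as functions of $u$, we find

$$
0.323<\Phi(0.70)<0.326,\qquad \Phi(0.30)<0.451 . \tag{14}
$$

For $r=0.70$ the maximum occurs at a point $y_*$ between 1 and 1.5.

Minimal SU(5) cannot come close to this ceiling, because its right-handed sbottom remains nearly degenerate with the first generation. Gauge interactions above $M_G$ give $x_1-m_5^2=0.030$, and $g_Q-g_D=0.087$. Therefore $m_D^2\ge y_1-0.12$. The same inequality holds with universality at $M_G$.

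Put $p=y_1-y\ge0$ and $q=y-0.12+z$. Both $y_1+z$ and $1/R$ are at least $p+q$, and $(p+q)^2\ge4pq$. Also $q\ge0.30+z$, by Eq. (10). Equation (6) then gives $I\le\frac14J(y,0.30)$, so

$$
\bar\mu I\le\tfrac14\Phi(0.30)<0.113\qquad\text{(minimal SU(5))}. \tag{15}
$$

This covers every choice of $m_0$, $M_{1/2}$, $A_0$ and $\lambda_t$ consistent with (a)–(d). Equation (14) exceeds it by a factor of at least 2.8.

Now we show that the ceiling is reached from a universal boundary condition at $M_P$. Equality in Eq. (12) requires

$$
m_H^2=m_{\bar H}^2=m_{5,3}^2=0,\qquad y_U=0,\qquad y=y_*,\qquad y_1\to\infty . \tag{16}
$$

We use the idea that large Yukawa couplings can drive the third generation scalars light while leaving the others heavy [18], in a form that can be solved exactly.

Take SU(5) with an adjoint, three $\bar{\bf 5}$ matter fields $\bar F_i$, two tens for the light generations, and further fields $T_{0,1,2,3}$ in the ${\bf 10}$, $\bar T_{0,1,2}$ in the $\overline{\bf 10}$, $H_{1,2}$ in the ${\bf 5}$ and $\bar H_{1,2}$ in the $\bar{\bf 5}$. Let

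$$
\begin{aligned}
W={}&\lambda\,(T_1T_1H_1+T_2T_2H_2+\bar T_1\bar T_1\bar H_1+\bar T_2\bar T_2\bar F_3)\\
&+M_G\big[\bar T_0(\sin\phi\,T_1-\cos\phi\,T_0)+\bar T_1T_2+\bar T_2T_3+\bar H_2(\sin\chi\,H_1-\cos\chi\,H_2)\big],
\end{aligned}\tag{17}
$$

with each cubic term normalized as the top coupling. The light third generation ten is $T=\cos\phi\,T_1+\sin\phi\,T_0$. The light Higgs doublets lie in $H=\cos\chi\,H_1+\sin\chi\,H_2$ and $\bar H=\bar H_1$.

The usual symmetry breaking sector acts on $H$, $\bar H$ and the adjoint, with couplings small enough to neglect in the running. The small quark and lepton Yukawa couplings involve $T_1$ and the two light tens, with $b_R$ in $\bar F_3$. Matter parity extends to a $Z_4$ under which the matter fields, $T_0$, $T_1$ and $\bar T_0$ have charge $-1$, while $\bar T_2$ and $T_3$ have charges $i$ and $-i$. The gauge beta function coefficient is 7, so $\alpha^{-1}(M_P)\simeq20$ for $M_P=2.4\cdot10^{18}$ GeV.

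No field appears in two cubic terms of Eq. (17). Each term therefore runs like the top sector of minimal SU(5) [2]. With $\tau=\ln(M_P/Q)/8\pi^2$, gaugino mass $M>0$, and mass sum $\Sigma$ at the vertex,

$$
\frac{d\lambda^2}{d\tau}=\lambda^2\Big(\frac{96}5g^2-9\lambda^2\Big),\quad
\frac{dA}{d\tau}=-9\lambda^2A-\frac{96}5g^2M,\quad
\frac{d\Sigma}{d\tau}=-9\lambda^2(\Sigma+A^2)+\frac{192}5g^2M^2 . \tag{18}
$$

Each of the three legs receives one third of the Yukawa terms. Thus $H_1$, $H_2$, $\bar H_1$ and $\bar F_3$ have equal soft masses. At $M_G$ the squared mass of $T_1$ exceeds theirs only by a gauge term, $x_g\simeq0.05$.

Let $\epsilon(\tau)=\exp(-9\int_0^\tau\lambda^2)$, and let $\epsilon$ be its value at $M_G$. Increasing $\lambda(M_P)$ makes $\epsilon$ as small as we like, while $\lambda(M_G)$ tends to a limit above 1.2. The solution of Eq. (18) is

$$
A(\tau)=\epsilon(\tau)A_0-a(\tau),\qquad
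\Sigma(M_G)=\epsilon\Big[3m_0^2-\int_\epsilon^1\Big(A_0-\frac a{\epsilon'}\Big)^2d\epsilon'\Big]+O(1). \tag{19}
$$

Here $\epsilon'=\epsilon(\tau)$, and the gaugino term $a(\tau)\ge0$ is bounded uniformly in $\epsilon$.

Fix any $\bar A>0$. Choose $A_0=(\bar A+a(M_G))/\epsilon$, so that $A(M_G)=\bar A$. Choose $m_0^2$ so that $\Sigma(M_G)=2x_g$, which makes the masses of $H$, $\bar H$ and $\bar F_3$ vanish at $M_G$. The integral in Eq. (19) equals $(1-\epsilon)A_0^2+O(A_0\ln\epsilon)+O(1/\epsilon)$. Hence, as $\epsilon\to0$,

$$
m_0^2=\tfrac13A_0^2\,[1+o(1)]\to\infty . \tag{20}
$$

The first two generations keep squared masses $m_0^2+O(1)$, so $y_1\to\infty$.

The fields $H_1$ and $H_2$ renormalize identically, so their mixing changes no soft term. The angle $\chi$ is used to fit $\lambda_t(M_G)=\lambda\cos^2\phi\cos\chi$.

The mixing of $T_1$ and $T_0$ does have an effect [19]. Their bilinear soft parameters differ by $\delta=-3\int\lambda^2A\,d\tau=-A_0/3+O(1)$. This produces a scalar term $M_G\sin\phi\cos\phi\,\delta\,\bar T_0T$, and eliminating $\bar T_0$ gives

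$$
x_3=x_g\cos^2\phi+\sin^2\phi\,(m_{T_0}^2-\delta^2\cos^2\phi),\qquad A_t(M_G)=\bar A-2\delta\sin^2\phi . \tag{21}
$$

By Eq. (20), $\delta^2/m_0^2\to1/3$. For any $x>x_g$, the choice $\sin^2\phi=3(x-x_g)/(2m_0^2)$ therefore gives $x_3\to x$ and $A_t(M_G)\to\bar A$. The bottom vertex has three legs each shifted by $\delta$, so $A_b=A_0+3\delta+O(1)$ stays bounded. Also $A_d/y_1\to0$.

It remains to arrange $y_U=0$ and $y=y_*$. By Eq. (9) we must take $x=2(y_*-y_0)>1.1$, and by Eq. (8) we need $6\Delta=3x+3g_U=3x+2.14$. Summing Eq. (8) over the top vertex gives

$$
6\Delta=2x+1.60-\Sigma_t ,
$$

with $\Sigma_t$ evaluated at low energy.

Suppose first that $\bar A=0$. Then $|A_t|$ never exceeds its pure gauge value,

$$
\tfrac{16}9(M_3-M_{1/2})+3(M_{1/2}-M_2)+\tfrac{13}{99}(M_{1/2}-M_1)=1.20 .
$$

Since $d\Sigma_t/d\tau\ge-6\lambda_t^2(\Sigma_t+A_t^2)$ and $\Sigma_t$ starts non-negative, it stays above $-1.45$. So $6\Delta\le2x+3.05$, which is below the required value for $x>1.1$.

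On the other hand, $6\Delta$ is a quadratic polynomial in $\bar A$ with leading coefficient $\rho(1-\rho)>0$. Here $1-\rho=\exp(-6\int\lambda_t^2d\tau)$, with the integral taken below $M_G$. The required value is therefore reached at some $\bar A>0$, and slightly smaller values give $y_U>0$. Since $m_{H_d}^2=g_H>0$ and $m_{H_u}^2<0$, the electroweak symmetry breaks, with $|\mu|\ge\bar\mu$ and $m_A^2>0$, for a suitable bilinear soft term.

All the conditions of Eq. (16) are thus approached, while $N$ stays bounded. The constant $\Phi(r_0)$ cannot be lowered, even among theories with universal soft terms at $M_P$.

The same argument bounds the amplitude $C'$ of opposite chirality, which is induced by large right-handed mixing. A matrix lying between $0$ and $1/(r_0+z)$ has off-diagonal entries of at most $1/[2(r_0+z)]$. Also $[(m_Q^2+z)^{-1}]_{bb}\le1/(y+z)$. The $\bar\mu\tan\beta$ term of $C'$ is therefore at most

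$$
\frac{\kappa}{M_3^2}\,\frac{\Phi(r_0)\tan\beta}{2|V|}. \tag{22}
$$

Our model reaches this value, up to a factor $|V_{tb}|^2$, when the field $\bar F_3$ in Eq. (17) is an equal mixture of $b_R$ and $s_R$.

We now compare the gluino with the charginos. Keep $\bar A$ and $\tan\beta$ fixed in the model, take $\epsilon\to0$, and then let $x$ be large. We have $\Delta=\rho x/3+O(1)$. Up to bounded terms, Eq. (8) gives

$$
y=(1-\rho/3)\,x,\qquad y_U=(1-2\rho/3)\,x,\qquad \bar\mu^2=\rho x .
$$

Meanwhile $A_t$ stays bounded and the right-handed sbottom stays at $r_0$. Since $yJ(y,r_0)\to F(r_0)$, the gluino amplitude falls only as $x^{-1/2}$.

The two $\tan\beta$-enhanced chargino terms [20], expanded to leading order in weak scale masses and with $y_1\to\infty$, contain the same weight $w$:

$$
C^{\tilde\chi}=\frac{\tan\beta}{M_3^2}\int_0^\infty w\left[\frac{M_W^2\,\mu M_2\,z}{(y+zM_2^2)(y+z|\mu|^2)}-\frac{m_t^2\,\mu A_t}{2(y+z|\mu|^2)(y_U+z|\mu|^2)}\right]dz . \tag{23}
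$$

In this equation $M_W$ and $m_t$ keep their physical units. The first term in the integral is at most $M_W^2F(y/M_2^2)/(|\mu|M_2)=O(x^{-3/2}\ln x)$ in magnitude. The second is at most $m_t^2|A_t|/(2y|\mu|)=O(x^{-3/2})$.

The remaining chargino terms and the charged Higgs term of ref. [20] decouple as $1/x$, up to a logarithm, because $y$, $y_U$ and $m_A^2$ are all of order $x$. The gluino amplitude therefore exceeds the sum of the magnitudes of all these terms by a factor that grows at least as $\sqrt x/\ln x$. This holds for any gluino mass and either sign of $\mu$. It realizes, from a universal boundary condition, the non-decoupling with $\mu$ noted in ref. [8].

To illustrate the size of the effect, take $\alpha_s=1/12$, so that $\kappa=(126\ {\rm GeV})^2$. The $\bar\mu\tan\beta$ term then changes the branching ratio, at linear order, by at most

$$
\left|\frac{\delta B}{B}\right|=\left\{\begin{array}{ll}0.26\%&\text{any theory obeying (a)–(d)}\\ 0.09\%&\text{minimal SU(5)}\end{array}\right\}\times\tan\beta\left(\frac{2\ {\rm TeV}}{M_3}\right)^2 . \tag{24}
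$$

For $M_3=2.2$ TeV and $\tan\beta=20$ the two limits are $4.2\%$ and $1.5\%$. They lie on either side of the $2.6\%$ experimental precision expected with the full Belle II data set [13].

These results have definite limits. We have not treated $\lambda_b\sim\lambda_t$, or the threshold correction to $m_b$, which rescales $\tan\beta$ by roughly twenty percent in this example. The limit $\epsilon\to0$ is formal, since $\lambda(M_P)$ and two loop terms from the heavy generations eventually become large. Most of the effect is present long before this: boundary values with $y=1$ and $m_{\tilde Q_1}=3M_3$ already give $\bar\mu I=0.25$. We also do not claim that the extremal spectrum satisfies the constraints from stop searches, vacuum stability or $\mu\to e\gamma$. Imposing them can only lower the ceiling.

In conclusion, the gluino contribution to $b\to s\gamma$ generated by physics above the unification scale has a calculable maximum. Under assumptions (a)–(d), its $\tan\beta$-enhanced part is at most $0.326\,\kappa\tan\beta/M_3^2$, independently of the superheavy sector. Universal soft terms at the Planck scale can saturate the exact bound, exceed the largest effect in minimal SU(5) by a factor of at least 2.8, and make the gluino the dominant superpartner contribution without any cancellation.

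**References**

[1] L. J. Hall, V. A. Kostelecky and S. Raby, Nucl. Phys. B267, 415 (1986).

[2] R. Barbieri, L. J. Hall and A. Strumia, Nucl. Phys. B445, 219 (1995).

[3] B. Dutta and E. Keith, Phys. Rev. D52, 6336 (1995), hep-ph/9502239.

[4] R. Barbieri, L. J. Hall and A. Strumia, Nucl. Phys. B449, 437 (1995).

[5] T. V. Duong, B. Dutta and E. Keith, hep-ph/9510441.

[6] H. Baer, M. Brhlik, D. Castaño and X. Tata, hep-ph/9712305.

[7] J. Ellis, K. A. Olive and L. Velasco-Sevilla, arXiv:1605.01398.

[8] M. Wick and W. Altmannshofer, arXiv:0810.2874.

[9] M. Carena, A. Menon and C. E. M. Wagner, arXiv:0812.3594.

[10] R. Barbieri, P. Campli, G. Isidori, F. Sala and D. M. Straub, arXiv:1108.5125.

[11] F. Borzumati, C. Greub, T. Hurth and D. Wyler, hep-ph/9911245; T. Besmer, C. Greub and T. Hurth, hep-ph/0105292.

[12] C. Greub, T. Hurth, V. Pilipp, C. Schüpbach and M. Steinhauser, arXiv:1105.1330.

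[13] M. Misiak, A. Rehman and M. Steinhauser, arXiv:2002.01548, Eq. (3.13). The standard model prediction is updated in M. Misiak et al., arXiv:2608.29863; we use the earlier coefficients for the relative shift.

[14] S. Bertolini, F. Borzumati, A. Masiero and G. Ridolfi, Nucl. Phys. B353, 591 (1991).

[15] S. P. Martin, hep-ph/9709356, whose sign conventions we follow.

[16] M. Carena, P. Draper, N. R. Shah and C. E. M. Wagner, arXiv:1006.4363.

[17] A. Prékopa, Acta Sci. Math. (Szeged) 34, 335 (1973): integrating a log-concave function over one variable leaves a log-concave function of the others.

[18] J. L. Feng, C. Kolda and N. Polonsky, hep-ph/9810500; J. Bagger, J. L. Feng and N. Polonsky, hep-ph/9905292.

[19] S. Dimopoulos and A. Pomarol, Phys. Lett. B353, 222 (1995); R. Rattazzi, Phys. Lett. B375, 181 (1996).

[20] R. Barbieri and G. F. Giudice, Phys. Lett. B309, 86 (1993).
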